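\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\omg}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Bc}{B^{1/3}_{3,c(\mathbb N)}}

\begin{document}

\title[Energy conservation via the Hodge resolvent]{Energy conservation for the Euler equations on manifolds \\ via the Hodge resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

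\begin{abstract}
We give a short proof of the theorem of Isett and Oh that weak solutions of the Euler equations on a compact Riemannian manifold conserve energy in the Onsager-critical class $L^3_t \Bc \cap C_t L^2$.

The velocity is regularized by the resolvent of the Hodge Laplacian. The energy flux is then given by an exact formula with two terms, which can be estimated with absolute constants. The proof involves no commutator equation, no curvature and no parabolic $L^p$ theory.
\end{abstract}
\maketitle

\section{Introduction}
The velocity $v^\ell$ and pressure $p$ of an ideal fluid filling a $d$-dimensional Riemannian manifold $(M,g_{jk})$ obey the \emph{incompressible Euler equations}
\begin{equation} \label{eq:euler} \tag{E}
	\rd_t v^\ell + \nb_j (v^j v^\ell) = - \nb^\ell p, \qquad \nb_j v^j = 0.
\end{equation}
Onsager \cite{Ons} predicted that a weak solution conserves energy if it has more than one third of a derivative, and that it need not do so otherwise. This note simplifies the proof of the first assertion on compact manifolds, in its critical form.

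On flat spaces, energy conservation was proved by Constantin-E-Titi \cite{CET}, following work of Eyink \cite{Ey94}. The hypothesis was weakened by Duchon-Robert \cite{DR} and by Cheskidov-Constantin-Friedlander-Shvydkoy \cite{CCFS}, who reached the critical space $L^3_t \Bc$. Isett \cite{Is} showed that on $\bbT^3$ the exponent $1/3$ cannot be lowered.

The critical result was extended to compact manifolds by Isett-Oh \cite{IO}. They smooth the velocity by the heat flow $e^{-sA}$ of the Hodge Laplacian $A = \ud\delta + \delta\ud$, and study the commutator of this flow with the nonlinearity. They derive a parabolic equation for the commutator, justify Duhamel's formula with initial data attained only as a distribution, and estimate three source terms, two of which come from curvature. They also use $L^p$ and $W^{1,p}$ bounds for the heat flow, obtained from Bochner identities, Gronwall's inequality and interpolation. Huynh \cite{Hu1,Hu2} carried the heat flow method over to manifolds with boundary, using sectorial operators and a construction of the heat kernel. Boundaries are not considered here.

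We regularize instead by the \emph{resolvent}, setting $w = (1+sA)^{-1} v$. The advantage is that the discarded part $r = v-w$ is a local expression in $w$: it equals $s\,\delta\omg$, where $\omg = \ud w$ is the vorticity of $w$. The proof consists of three observations.
\begin{enumerate}
\item The resolvent is an average of the heat flow. Hence the Besov hypothesis of \cite{IO} gives $\nb w = o(s^{-1/3})$ in $L^3$.
\item Testing \eqref{eq:euler} against $w$ and using $r = s\,\delta\omg$ gives the exact balance law
\begin{equation*}
	\frac{\ud}{\ud t}\, \frac12 \int_M v^\ell w_\ell = \int_M \big( r^j r^\ell + s\, \omg^{jk} \omg^{\ell}{}_{k} \big) \nb_j w_\ell .
\end{equation*}
\item The same relation and one integration by parts give $r = o(s^{1/6})$ in $L^3$. Both terms on the right therefore tend to zero with $s$.
\end{enumerate}
None of the steps of \cite{IO} listed above is needed, and the heat flow appears only because the hypothesis is phrased in terms of it. The background we use is the $L^2$ theory of $A$, together with the Sobolev and Poincar\'e inequalities.

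Several ingredients come from earlier work. The use of the Hodge Laplacian to preserve incompressibility, and the density argument in (1), are from \cite{IO}. Pairing $v$ with a single regularized copy of itself is the device of \cite{DR}, and a term $r^j r^\ell$ already occurs in the identity of \cite{CET}. Smoothing by a resolvent goes back to Yosida. In large eddy simulation it is the differential filter of Germano \cite{Ge}, who used its explicit inverse to express the subgrid stress through the filtered field. The second term in (2) comes from the classical identity for the production of enstrophy; for other relations between energy flux and vortex stretching in flat space, see Eyink \cite{Ey06} and Johnson \cite{Jo}. Step (3) combines the usual proof of the Gagliardo-Nirenberg inequality with a dyadic sum. What we believe to be new is the balance law (2) on manifolds and the proof of energy conservation that it yields.

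\subsection{Statement of the main results}
Except in Appendix \ref{sec:Rd}, the manifold $M$ is smooth, compact and without boundary. Time ranges over an open interval $I$.

\begin{definition}[Weak solution] \label{def:weak}
A pair $(v^\ell,p) \in L^2_{\mathrm{loc}}(I\times M) \times L^1_{\mathrm{loc}}(I \times M)$ is a \emph{weak solution} of \eqref{eq:euler} if $\nb_\ell v^\ell = 0$ as a distribution and
\begin{equation} \label{eq:weak}
	\iint_{I\times M} v^\ell \rd_t \psi_\ell + v^j v^\ell \nb_j \psi_\ell + p\, \nb^\ell \psi_\ell = 0
	\qquad \hbox{for all } \psi_\ell \in C_c^\infty(I\times M).
\end{equation}
\end{definition}

We prove both main theorems of \cite{IO}, with their hypotheses unchanged. In the first, $C^\alpha(M)$ is the H\"older space of vector fields, in which values at different points are compared by parallel transport along geodesics. For $0<\alpha<1$, $W^{\alpha,3}(M)$ is the complex interpolation space $[L^3(M), W^{1,3}(M)]_\alpha$.

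\begin{theorem}[Isett-Oh, H\"older and Sobolev version] \label{thm:simple}
Suppose that $(v^\ell,p)$ is a weak solution with $v \in C_t(I;L^2(M)) \cap L^3_t(I;X)$, where either $X = C^\alpha(M)$ with $\alpha > 1/3$, or $X = W^{\alpha,3}(M)$ with $\alpha \geq 1/3$. Then the energy
\begin{equation*}
	E(t) := \frac12 \int_M \abs{v(t)}^2
\end{equation*}
is constant on $I$.
\end{theorem}

The sharp version uses the following space, which on $\bbT^d$ is the space of \cite{CCFS}.

\begin{definition}[\cite{IO}] \label{def:besov}
The space $\Bc(M)$ is the completion of the smooth vector fields in the norm
\begin{equation*}
	\nrm{u}_B := \nrm{u}_{L^3(M)} + \sup_{0<s\leq 1} s^{1/3} \nrm{\nb e^{-sA} u}_{L^3(M)}.
\end{equation*}
Equivalently, it is their closure in the Banach space of all $u \in L^3(M)$ with $\nrm{u}_B<\infty$.
\end{definition}

\begin{theorem}[Isett-Oh, sharp version] \label{thm:sharp}
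The energy $E(t)$ is constant on $I$ for every weak solution with $v \in C_t(I;L^2(M)) \cap L^3_t(I;\Bc(M))$.
\end{theorem}

\subsection{Outline of the note}
Sections \ref{sec:resolvent}, \ref{sec:balance} and \ref{sec:flux} carry out steps (1), (2) and (3), and together they prove Theorem \ref{thm:sharp}. They do not depend on the appendices. Appendix \ref{sec:HS} supplies step (1) for H\"older and Sobolev velocities, which proves Theorem \ref{thm:simple}. Appendix \ref{sec:Rd} treats $\bbR^d$.

\subsection{Notations and conventions}
\begin{itemize}
\item We use abstract indices and identify vector fields with 1-forms through the metric. The Levi-Civita connection is $\nb$. Integrals are taken with respect to the Riemannian volume and $\ud t$.
\item For any tensor $T$, including a 2-form, $\abs{T}^2$ is the full contraction of $T$ with itself.
\item For a 1-form $w$ and a 2-form $\omg$ we have $(\ud w)_{jk} = \nb_j w_k - \nb_k w_j$, $\delta w = -\nb^k w_k$ and $(\delta \omg)_\ell = -\nb^k \omg_{k\ell}$. In particular $\abs{\ud w} \leq 2 \abs{\nb w}$. Our $A$ is $-\triangle_{\mathrm H}$ in the notation of \cite{IO}.
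\item We write $H^k = W^{k,2}(M)$, and $V$ for the closure in $W^{1,3}(M)$ of the smooth divergence-free vector fields. Constants $C$ depend only on $(M,g)$ and, where relevant, on $\alpha$.
\end{itemize}

\section{The Hodge resolvent} \label{sec:resolvent}
We use the following textbook facts; see \cite[Chapters 4 and 5]{Ta}. On functions and on 1-forms, $A$ is a non-negative self-adjoint operator in $L^2$ with an orthonormal basis of smooth eigenvectors. The domain of $A^k$ is $H^{2k}$, on which $\nrm{(1+A)^k u}_{L^2}$ is an equivalent norm. We have $H^{2k} \subseteq C^1$ for large $k$, and Poincar\'e's inequality for the function $\abs{u}$ gives
\begin{equation} \label{eq:poincare}
	\nrm{u}_{W^{1,3}} \leq C \big( \nrm{\nb u}_{L^3} + \nrm{u}_{L^2} \big).
\end{equation}

For $s>0$ let
\begin{equation*}
	R_s := (1+sA)^{-1}.
\end{equation*}
By the spectral theorem, $R_s$ and $e^{-sA}$ are self-adjoint contractions of $L^2$. On each $H^{2k}$ they are uniformly bounded and tend strongly to the identity as $s \to 0$. Moreover, $R_s$ maps $L^2$ to $H^2$, and $e^{-sA}$ maps $L^2$ to every $H^{2k}$, continuously in $s>0$.

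Both operators preserve divergence-free fields. Indeed, a field is divergence-free exactly when it is orthogonal to $\ud f$ for every scalar eigenfunction $f$, and $Af = \lambda f$ implies $A\, \ud f = \lambda\, \ud f$.

The next lemma is the only place where Definition \ref{def:besov} is used.

\begin{lemma} \label{lem:laplace}
Let $u \in \Bc(M)$. Then $s^{1/3}\nrm{R_s u}_{W^{1,3}}$ is at most $C\nrm{u}_B$ for $0<s\leq 1$, and tends to zero as $s \to 0$. If $u$ is divergence-free, then $R_s u \in V$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation} \label{eq:heat}
	\nrm{e^{-\sigma A} u}_{W^{1,3}} \leq C (1+\sigma^{-1/3}) \nrm{u}_B \qquad \hbox{for all } \sigma>0.
\end{equation}
For $\sigma \leq 1$ this follows from \eqref{eq:poincare} and the definition of $\nrm{u}_B$, since $\nrm{e^{-\sigma A}u}_{L^2} \leq C\nrm{u}_{L^3}$. For $\sigma>1$ it follows from the boundedness of $e^{-A} : L^2 \to C^1$. By the spectral theorem,
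\begin{equation*}
	R_s u = \int_0^\infty e^{-\tau} e^{-s\tau A} u \, \ud\tau .
\end{equation*}
By \eqref{eq:heat}, this integral converges absolutely in $W^{1,3}$ and has norm at most $Cs^{-1/3}\nrm{u}_B$. If $u$ is divergence-free, then the integrand lies in $V$, and so does the integral.

Finally, for smooth $f$ the fields $R_s f$ are bounded in $C^1$ uniformly in $s$. Therefore
\begin{equation*}
	\limsup_{s \to 0} s^{1/3} \nrm{R_s u}_{W^{1,3}} \leq C \nrm{u-f}_B,
\end{equation*}
and the right-hand side can be made arbitrarily small.
\end{proof}

\section{An exact balance law} \label{sec:balance}
Given a weak solution with $v \in C_t(I;L^2(M))$ and a number $s>0$, we set
\begin{equation*}
	w := R_s v, \qquad r := v - w, \qquad \omg := \ud w.
\end{equation*}
At each time $v$, $w$ and $r$ are divergence-free, and $w \in H^2$. Since $v = w + sAw$ and $\delta w = 0$, we have $r = s\,\delta\omg$, that is,
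\begin{equation} \label{eq:r}
	r^\ell = - s \nb_k \omg^{k\ell}.
\end{equation}

\begin{proposition}[Balance law] \label{prop:balance}
Assume in addition that $v \in L^3(I\times M)$ and $w \in L^3_t(I;V)$. Then for all $t_1<t_2$ in $I$,
\begin{equation} \label{eq:balance}
	\frac12 \int_M v^\ell w_\ell \, \Big\vert_{t_1}^{t_2}
	= \int_{t_1}^{t_2} \!\! \int_M \big( r^j r^\ell + s\, \omg^{jk} \omg^{\ell}{}_{k} \big) \nb_j w_\ell .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: testing against $w$.}
Let $[\,\cdot\,]_\eps$ denote convolution in time with a standard mollifier $\varphi_\eps$. Fix $t \in [t_1,t_2]$ and a smooth divergence-free field $\phi$ on $M$. For small $\eps$ we may take $\psi = \varphi_\eps(t-\cdot)\,\phi$ in \eqref{eq:weak}. The pressure drops out, leaving
\begin{equation*}
	\int_M \rd_t [v^\ell]_\eps \, \phi_\ell = \int_M [v^j v^\ell]_\eps \nb_j \phi_\ell .
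\end{equation*}
Both sides are continuous in $\phi \in W^{1,3}$, so we may take $\phi = [w]_\eps(t) = R_s [v]_\eps(t) \in V$. As $R_s$ is self-adjoint, the left-hand side becomes $\frac{\ud}{\ud t} \frac12 \int_M [v^\ell]_\eps [w_\ell]_\eps$. Integrate over $[t_1,t_2]$ and let $\eps \to 0$. Since $v \in C_t L^2$, $v^j v^\ell \in L^{3/2}(I \times M)$ and $\nb w \in L^3(I \times M)$, we obtain
\begin{equation} \label{eq:tested}
	\frac12 \int_M v^\ell w_\ell \, \Big\vert_{t_1}^{t_2} = \int_{t_1}^{t_2} \!\! \int_M v^j v^\ell \nb_j w_\ell .
\end{equation}

\emph{Step 2: rewriting the flux.}
Fix a time at which $v \in L^3$ and $w \in V$. Substituting $v = w+r$ gives the pointwise identity
\begin{equation} \label{eq:algebra}
	v^j v^\ell \nb_j w_\ell = r^j r^\ell \nb_j w_\ell + w^j r^\ell \omg_{j\ell} + \tfrac12 (v^j + r^j) \nb_j \abs{w}^2 .
\end{equation}
The last term has integral zero, because $v+r \in L^3$ is divergence-free and $\abs{w}^2 \in W^{1,3/2}$.

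For the middle term, we use that $\omg \in H^1$ is closed:
\begin{equation*}
	\nb_k \omg_{j\ell} + \nb_j \omg_{\ell k} + \nb_\ell \omg_{kj} = 0 .
\end{equation*}
After contraction with $\omg^{k\ell}$ the first and third terms are equal, so $\omg^{k\ell} \nb_k \omg_{j\ell} = \frac14 \nb_j \abs{\omg}^2$. By \eqref{eq:r} and the product rule,
\begin{equation*}
	r^\ell \omg_{j\ell} = - s \nb_k (\omg^{k\ell} \omg_{j\ell}) + \tfrac{s}{4} \nb_j \abs{\omg}^2 .
\end{equation*}
Thus every smooth divergence-free field $\phi$ satisfies
\begin{equation*}
	\int_M \phi^j r^\ell \omg_{j\ell} = s \int_M \omg^{k\ell} \omg_{j\ell} \nb_k \phi^j .
\end{equation*}
Since $r$ and $\omg$ are in $L^3$, both sides are continuous in $\phi \in W^{1,3}$, and we may take $\phi = w$. Together with \eqref{eq:tested} and \eqref{eq:algebra}, this proves \eqref{eq:balance}.
\end{proof}

\begin{remark}
On a surface $\omg^{jk}\omg^{\ell}{}_{k}$ is a multiple of $g^{j\ell}$, so the second term in \eqref{eq:balance} vanishes. In three dimensions that term is $-s\, \zeta^j \zeta^\ell \nb_j w_\ell$ with $\zeta = \operatorname{curl} w$, which is $-s$ times the vortex stretching of $w$.
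\end{remark}

\section{Proof of the flux estimate} \label{sec:flux}
In this section we bound the right-hand side of \eqref{eq:balance} in terms of $\nb R_s v$ alone. Throughout, $\nrm{\cdot}$ is the norm of $L^3(I\times M)$.

\begin{theorem}[Flux estimate] \label{thm:flux}
Let $(v^\ell,p)$ be a weak solution with $v \in C_t(I;L^2(M)) \cap L^3(I\times M)$, and suppose that $R_s v \in L^3_t(I;V)$ for all small $s>0$. Then for all $t_1,t_2 \in I$,
\begin{equation} \label{eq:flux}
	\abs{E(t_2) - E(t_1)} \leq C_0 \limsup_{s\to 0} \, s \nrm{\nb R_s v}^3,
\end{equation}
where $C_0$ is an absolute constant.
\end{theorem}

Theorem \ref{thm:sharp} follows at once. Under its hypotheses, Lemma \ref{lem:laplace} shows that $R_s v \in L^3_t(I;V)$. It also shows that for almost every $t$ the quantity $s\nrm{\nb R_s v(t)}_{L^3(M)}^3$ is bounded by $C\nrm{v(t)}_B^3$ and tends to zero. By dominated convergence, the right-hand side of \eqref{eq:flux} vanishes.

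To prove Theorem \ref{thm:flux}, we display the dependence on $s$ by writing $w[s]$, $r[s]$ and $\omg[s]$, and we put
\begin{equation*}
	m(s) := \sup_{0<\sigma\leq s} \sigma^{1/3} \nrm{\nb w[\sigma]} .
\end{equation*}
We may assume that $m(s)$ is finite for small $s$, since otherwise \eqref{eq:flux} is trivial.

\begin{lemma} \label{lem:remainder}
For small $s$ we have $\nrm{r[s]} \leq 50\, s^{1/6} m(s)$.
\end{lemma}

\begin{proof}
Let $0<\sigma \leq s$ and $z := r[\sigma] - r[\sigma/2]$. By the definition of $r$ and by \eqref{eq:r}, this field can be written in two ways:
\begin{equation*}
	z = w[\sigma/2] - w[\sigma], \qquad
	z^\ell = -\nb_k G^{k\ell} \quad \hbox{with } G := \sigma\, \omg[\sigma] - \tfrac{\sigma}{2}\, \omg[\sigma/2].
\end{equation*}
Here $\nrm{\nb z} \leq 3 \sigma^{-1/3} m(s)$ and $\nrm{G} \leq 4 \sigma^{2/3} m(s)$. At almost every time $z \in W^{1,3}$, so $\abs{z} z \in W^{1,3/2}$ with $\abs{\nb(\abs{z}z)} \leq 2 \abs{z} \abs{\nb z}$. Integrating by parts,
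\begin{equation*}
	\nrm{z}^3 = \iint_{I\times M} G^{k\ell} \nb_k (\abs{z} z_\ell)
	\leq 2 \nrm{G} \nrm{\nb z} \nrm{z} \leq 24\, \sigma^{1/3} m(s)^2 \nrm{z}.
\end{equation*}
Hence $\nrm{z} \leq 5 \sigma^{1/6} m(s)$. Now sum over $\sigma = 2^{-n}s$ for $n \geq 0$. The series converges absolutely in $L^3(I \times M)$, and it telescopes to $r[s]$ because $r[\sigma] \to 0$ in $L^2(M)$ at each time. Since $\sum_{n \geq 0} 2^{-n/6} < 10$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
By H\"older's inequality and Lemma \ref{lem:remainder}, the right-hand side of \eqref{eq:balance} is bounded in absolute value by
\begin{equation*}
	\nrm{r[s]}^2 \nrm{\nb w[s]} + 4 s \nrm{\nb w[s]}^3 \leq (50^2+4)\, m(s)^3 .
\end{equation*}
As $s \to 0$, the left-hand side of \eqref{eq:balance} tends to $E(t_2) - E(t_1)$, and $m(s)^3$ tends to the upper limit in \eqref{eq:flux}.
\end{proof}

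\appendix
\section{H\"older and Sobolev velocities} \label{sec:HS}
The spaces in Theorem \ref{thm:simple} are defined without reference to $A$. To apply Theorem \ref{thm:flux} to them, we replace Lemma \ref{lem:laplace} by the following standard resolvent bounds. The proof is an elliptic version of the $L^p$ energy method of \cite[Appendix A]{IO}.

\begin{lemma} \label{lem:Lp}
There is $s_0>0$ such that for $0<s\leq s_0$,
\begin{equation} \label{eq:Lp}
	\nrm{R_s u}_{W^{1,3}} \leq C \nrm{u}_{W^{1,3}}, \qquad
	\nrm{R_s u}_{W^{1,3}} \leq C s^{-1/2} \nrm{u}_{L^3}.
\end{equation}
Moreover, $R_s u \in V$ whenever $u \in L^3$ is divergence-free.
\end{lemma}

\begin{proof}
We claim that for smooth tensor fields,
\begin{equation} \label{eq:elliptic}
	z - s \nb^k \nb_k z = F + \nb^k G_k
	\quad \Longrightarrow \quad
	\nrm{z}_{L^3} \leq \nrm{F}_{L^3} + s^{-1/2} \nrm{G}_{L^3}.
\end{equation}
Pair the equation with $\abs{z}z$. Since $\langle \nb z, \nb(\abs{z}z)\rangle \geq \abs{z}\abs{\nb z}^2$, we get
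\begin{equation*}
	\int_M \abs{z}^3 \leq \int_M \abs{F}\abs{z}^2 + \abs{z} \big( 2 \abs{G} \abs{\nb z} - s \abs{\nb z}^2 \big)
	\leq \int_M \abs{F}\abs{z}^2 + s^{-1} \abs{G}^2 \abs{z}.
\end{equation*}
Thus $\nrm{z}_{L^3}^2 \leq \nrm{F}_{L^3}\nrm{z}_{L^3} + s^{-1}\nrm{G}_{L^3}^2$, which gives \eqref{eq:elliptic}.

By density it suffices to prove \eqref{eq:Lp} for smooth $u$. Then $w = R_s u$ is smooth. The Weitzenb\"ock formula $A = -\nb^k\nb_k + \Ric$ and commutation of covariant derivatives give
\begin{equation*}
	w - s\nb^k \nb_k w = u + s Q_0, \qquad \nb w - s \nb^k \nb_k \nb w = \nb u + s Q_1,
\end{equation*}
where $\abs{Q_0} + \abs{Q_1} \leq C(\abs{w} + \abs{\nb w})$. Apply \eqref{eq:elliptic} to both equations. In the second, the term $\nb_j u_\ell = \nb^k(g_{kj}u_\ell)$ may be treated either as part of $F$ or as $\nb^k G_k$. Therefore
\begin{equation*}
	\nrm{w}_{W^{1,3}} \leq \nrm{u}_{L^3} + \min\big\{ \nrm{\nb u}_{L^3},\, C s^{-1/2} \nrm{u}_{L^3} \big\} + C s \nrm{w}_{W^{1,3}} .
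\end{equation*}
For small $s$ the last term can be absorbed, and \eqref{eq:Lp} follows.

For the last assertion, we show that every divergence-free $\phi \in W^{1,3}$ lies in $V$. Choose $k$ with $H^{2k} \subseteq C^1$. The field $R_\eps^k \phi$ lies in $V$, being the $H^{2k}$ limit of $e^{-\sigma A} R_\eps^k \phi$ as $\sigma \to 0$. As $\eps \to 0$, it converges to $\phi$ in $L^2$ and stays bounded in $W^{1,3}$ by \eqref{eq:Lp}. So it converges to $\phi$ weakly in $W^{1,3}$, and the closed subspace $V$ is weakly closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
We have $v \in L^3(I \times M)$, so $R_s v \in L^3_t(I;V)$ for $s \leq s_0$ by Lemma \ref{lem:Lp}. In view of Theorem \ref{thm:flux} and dominated convergence, it is enough to show that each $u \in X$ satisfies
\begin{equation} \label{eq:goal}
	\sup_{0<s\leq s_0} s^{1/3} \nrm{R_s u}_{W^{1,3}} \leq C \nrm{u}_X, \qquad \lim_{s \to 0} s^{1/3} \nrm{R_s u}_{W^{1,3}} = 0 .
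\end{equation}

Let $X = W^{\alpha,3}(M)$. These spaces decrease as $\alpha$ grows, so we may take $\alpha = 1/3$. Interpolating the two bounds in \eqref{eq:Lp} gives the first part of \eqref{eq:goal}. The second part holds on $W^{1,3}$ by \eqref{eq:Lp}, and hence on $X$, in which $W^{1,3}$ is dense. For these three properties of complex interpolation, see \cite[Theorems 4.1.2, 4.2.1 and 4.2.2]{BL}.

Let $X = C^\alpha(M)$, where we may assume $1/3<\alpha<1$. In coordinates, parallel transport along a short geodesic differs from the identity by at most a constant times its length. So the components of $u$ are $C^\alpha$ functions. Using a finite partition of unity and mollifying these components at scale $s^{1/2}$, we write $u = f + h$ with
\begin{equation*}
	\nrm{f}_{C^1} \leq C s^{(\alpha-1)/2} \nrm{u}_X, \qquad \nrm{h}_{C^0} \leq C s^{\alpha/2} \nrm{u}_X .
\end{equation*}
Apply the first bound in \eqref{eq:Lp} to $f$ and the second to $h$. This gives $s^{1/3}\nrm{R_s u}_{W^{1,3}} \leq C s^{(3\alpha-1)/6} \nrm{u}_X$, which implies \eqref{eq:goal}.
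\end{proof}

\section{The case $M = \bbR^d$} \label{sec:Rd}
Like the argument of \cite{IO}, the proof of Theorem \ref{thm:sharp} also applies on $\bbR^d$, with $\Bc$ defined as the completion of $C_c^\infty$. Replace $I$ by a relatively compact subinterval, and let $V$ be the closure in $L^2 \cap W^{1,3}$ of the divergence-free fields in $C_c^\infty$.

This space contains every divergence-free $\phi \in L^2 \cap W^{1,3}$. Indeed, as $\eps \to 0$ and $T \to \infty$, $\phi$ is the limit in $L^2 \cap W^{1,3}$ of
\begin{equation*}
	e^{-\eps A} \phi - e^{-TA} \phi = \delta \beta, \qquad \beta := \int_\eps^T \ud \big( e^{-\sigma A} \phi \big) \, \ud \sigma,
\end{equation*}
and $\beta$ can be approximated in $H^1 \cap W^{2,3}$ by 2-forms in $C_c^\infty$.

The operators $e^{-sA}$ and $R_s$ are now convolutions with probability densities. They commute with derivatives and are contractions of $L^2$ and $L^3$. This gives \eqref{eq:heat}, as well as the uniform $W^{1,3}$ bound on $R_s f$ for $f \in C_c^\infty$. So Lemma \ref{lem:laplace} remains true. Sections \ref{sec:balance} and \ref{sec:flux} then apply as written, with the smooth test fields $\phi$ taken to have compact support.

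\begin{thebibliography}{99}

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Grundlehren der Mathematischen Wissenschaften, vol.~223, Springer-Verlag, 1976.

\bibitem{CCFS}
A.~Cheskidov, P.~Constantin, S.~Friedlander, and R.~Shvydkoy, \emph{Energy conservation and Onsager's conjecture for the Euler equations}, Nonlinearity \textbf{21} (2008), 1233--1252.

\bibitem{CET}
P.~Constantin, W.~E, and E.~S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{DR}
J.~Duchon and R.~Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier-Stokes equations}, Nonlinearity \textbf{13} (2000), 249--255.

\bibitem{Ey94}
G.~L. Eyink, \emph{Energy dissipation without viscosity in ideal hydrodynamics I. Fourier analysis and local energy transfer}, Physica D \textbf{78} (1994), 222--240.

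\bibitem{Ey06}
G.~L. Eyink, \emph{Multi-scale gradient expansion of the turbulent stress tensor}, J. Fluid Mech. \textbf{549} (2006), 159--190; arXiv:nlin/0512022.

\bibitem{Ge}
M.~Germano, \emph{Differential filters for the large eddy numerical simulation of turbulent flows}, Phys. Fluids \textbf{29} (1986), 1755--1757.

\bibitem{Hu1}
K.~M. Huynh, \emph{Hodge-theoretic analysis on manifolds with boundary, heatable currents, and Onsager's conjecture in fluid dynamics}, arXiv:1907.05360.

\bibitem{Hu2}
K.~M. Huynh, \emph{Construction of the Hodge-Neumann heat kernel, local Bernstein estimates, and Onsager's conjecture in fluid dynamics}, arXiv:2010.14762.

\bibitem{Is}
P.~Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math. (2) \textbf{188} (2018), 871--963.

\bibitem{IO}
P.~Isett and S.-J. Oh, \emph{A heat flow approach to Onsager's conjecture for the Euler equations on manifolds}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6519--6537; arXiv:1310.7947.

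\bibitem{Jo}
P.~L. Johnson, \emph{Energy transfer from large to small scales in turbulence by multiscale nonlinear strain and vorticity interactions}, Phys. Rev. Lett. \textbf{124} (2020), 104501; arXiv:1912.00293.

\bibitem{Ons}
L.~Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento (Suppl.) \textbf{6} (1949), 279--287.

\bibitem{Ta}
M.~E. Taylor, \emph{Partial differential equations I. Basic theory}, 2nd ed., Applied Mathematical Sciences, vol.~115, Springer, 2011.

\end{thebibliography}

\end{document}
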